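\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\cW{{\mathcal W}}
\def\cI{{\mathcal I}}
\def\cV{{\mathcal V}}
\def\cM{{\mathcal M}}
\def\cF{{\mathcal F}}
\def\C{{\mathbb C}}
\def\J{{\rm J}}
\def\e{\varepsilon}
\def\d{\partial}
\def\tA{\tilde A}
\def\tP{\tilde P}
\def\tX{\tilde X}
\def\tY{\tilde Y}
\def\tZ{\tilde Z}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\pagestyle{plain}

\title{Simple vertex algebras of type $\cW(2,3,\dots,N)$: the universal $\cW_\infty$-algebra and two exceptions of type $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple vertex algebras of type $\cW(2,3,\dots,N)$, $3\leq N\leq\infty$, that are generated by their fields of weights $2$ and $3$. Nothing is assumed about automorphisms, null vectors, the form of the strong generators, or the central charge. With exactly two exceptions, they are quotients of Linshaw's algebra $\cW(c,\lambda)$. The exceptions are the simple subregular $\cW$-algebras of $E_6$ at the levels $-12+13/11$ and $-12+17/9$, which we show to be of type $\cW(2,3,4,5,6)$. We also prove that $\cW(c,\lambda)$ is presented by the two operator products $W^3(z)W^3(w)$ and $W^3(z)W^4(w)$.
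\end{abstract}

\maketitle

\section{Introduction}

A vertex algebra is of type $\cW(d_1,d_2,\dots)$ if it has a minimal strong generating set with these conformal weights. The type $\cW(2,3,\dots,N)$ is especially common. It is shared by the principal $\cW$-algebras of type $A$, the parafermion algebras of $\mathfrak{sl}_2$, and many cosets of nonprincipal $\cW$-algebras. Physicists explained this by a two-parameter algebra of type $\cW(2,3,\dots)$ which has all of these as quotients; see \cite{GG,P}.

\subsection{The universal algebra and its hypotheses}
This algebra was constructed by Linshaw \cite{L} and is denoted by $\cW(c,\lambda)$. We regard $c,\lambda$ as complex numbers. It is freely generated by a Virasoro field $L$, a primary field $W^3$ of weight $3$, and the fields $W^i=W^3_{(1)}W^{i-1}$ for $i\geq4$. Its first operator product expansions (OPEs), written as brackets $[a_xb]=\sum_{n\geq0}\frac{x^n}{n!}a_{(n)}b$, are
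\begin{align}
[W^3{}_xW^3]&=\tfrac{c}{360}x^5+\tfrac13x^3L+\tfrac12x^2\d L+xW^4+\tfrac12\d W^4-\tfrac1{12}\d^3L,\label{ope1}\\
[W^3{}_xW^4]&=\tfrac16\big(31-16\lambda(c+2)\big)x^3W^3+\tfrac43\big(5-2\lambda(c+2)\big)x^2\d W^3+xW^5\label{ope2}\\
&\quad+\tfrac25\d W^5+\tfrac{32}5\lambda:\!L\d W^3\!:-\tfrac{48}5\lambda:\!(\d L)W^3\!:+\tfrac2{15}\big(2\lambda(c-1)-5\big)\d^3W^3.\nonumber
\end{align}

The uniqueness theorem of \cite{L} assumes more than generation by $L$ and $W^3$. It postulates that the particular fields $W^i$ are strong generators, and that $W^3\mapsto-W^3$ defines an automorphism. To recognize an algebra as a quotient of $\cW(c,\lambda)$, one needs all OPEs $W^i(z)W^j(w)$ with $i+j\leq9$ \cite[Theorem 5.2]{L}. These are obtained by excluding null vectors up to weight $8$ \cite[Theorem 6.2]{L}.

This universal property underlies the triality theorem of Creutzig and Linshaw \cite{CL} and the classification program surveyed in \cite{LL}. Other universal algebras have since been built on the same pattern \cite{KL,CKL,CKLSS}. To our knowledge, it was not known whether the extra hypotheses exclude any simple algebra. For type $\cW(2,3,4,5,6)$, Hornfeck's earlier study of the Jacobi identities found only the principal $\cW$-algebra of $\mathfrak{sl}_6$ \cite{H}.

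\subsection{Main results}
The first result replaces the OPEs with $i+j\leq9$ by the two above. It applies to arbitrary vertex algebras, simple or not.

\begin{thm}\label{thm:pres}
Let $V$ be generated by a Virasoro field $L$ of central charge $c$ and a primary field $W^3$ of weight $3$. If \eqref{ope1} and \eqref{ope2} hold, then $V$ is a quotient of $\cW(c,\lambda)$.
\end{thm}

For simple algebras we remove the extra hypotheses altogether. Let $V=\bigoplus_{h\geq0}V[h]$ be a conformal vertex algebra with $V[0]=\C1$, and let $n_h$ be the number of fields of weight $h$ in a minimal strong generating set. If $V$ is of type $\cW(2,3,\dots,N)$ with $3\leq N\leq\infty$, then
\begin{equation}\label{type}
n_1=0,\qquad n_2=n_3=1\geq n_4\geq n_5\geq n_6,\qquad n_7\leq1.
\end{equation}
This is all that we use about the type.

\begin{thm}\label{thm:main}
Let $V$ be simple, generated by its fields of weights $2$ and $3$, and satisfy \eqref{type}. Then exactly one of the following holds.
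\begin{enumerate}
\item $V$ is the simple quotient of $\cW(c,\lambda)$ for some $c,\lambda\in\C$.
\item $V\cong\cW_{-12+13/11}(E_6,f_{\rm subreg})$, and $c=-128/11$.
\item $V\cong\cW_{-12+17/9}(E_6,f_{\rm subreg})$, and $c=-1216/17$.
\end{enumerate}
Both exceptions occur: the algebras in (2) and (3) are of type $\cW(2,3,4,5,6)$ and are generated by their fields of weights $2$ and $3$.
\end{thm}

Thus for $N\neq6$, including $N=\infty$, the extra hypotheses are unnecessary at every central charge. For $N=6$ they exclude exactly two algebras. In these, the weight $6$ generator is $W^3_{(0)}W^4$ rather than $W^3_{(1)}W^5$. Both are rational and $C_2$-cofinite by a theorem of Arakawa and van Ekeren \cite{AE}.

Generation in weights $2$ and $3$ cannot be dropped. The parafermion algebra of $\mathfrak{sl}_2$ at level $-3/2$ is simple of type $\cW(2,3,4,5)$, but $L$ and $W^3$ generate only a Zamolodchikov algebra inside it \cite{AMW}.

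We use, and do not reprove, the existence and free generation of $\cW(c,\lambda)$. The induction proving Theorem \ref{thm:pres} is an associated graded version of the one in \cite[Section 5]{L}, and the theorem is analogous to the presentation of the deformed $\cW_{1+\infty}$-algebra in \cite{AS}. Solving Jacobi identities in terms of quasi-primary fields is a method of \cite{Bow,B-V,KaWa}.

\subsection{Organization}
Section \ref{sec:va} fixes notation, and Section \ref{sec:pres} proves Theorem \ref{thm:pres}. Section \ref{sec:low} derives identities in low weight. Section \ref{sec:main} shows that an exception can occur only at two central charges. Section \ref{sec:e6} constructs the exceptions, and Section \ref{sec:class} proves their uniqueness and completes the classification. Decimals in this paper are rounded values of rational numbers, and serve only to show that certain quantities are nonzero.

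\section{Vertex algebras}\label{sec:va}

Let $V=\bigoplus_{h\geq0}V[h]$ be a conformal vertex algebra with $V[0]=\C1$ and $V[1]=0$. For $a\in V[p]$ we write $a_n=a_{(n+p-1)}$. A vector is \emph{composite} if it lies in the span of the vectors $\d a$ and $:\!ab\!:$ with $a,b$ of positive weight. The composite vectors have codimension $n_h$ in $V[h]$.

For $h\geq2$ let $Q_h=\ker L_1\cap V[h]$ be the space of quasi-primary vectors. Then $V[h]=Q_h\oplus\d V[h-1]$, and we let $\pi$ be the projection onto $Q_h$. Note that $\pi(a_{(n)}\d b)=n\,\pi(a_{(n-1)}b)$.

There is a symmetric bilinear form with $\la1,1\ra=1$ for which the adjoint of $a_n$ is $(-1)^pa_{-n}$ when $a\in Q_p$ \cite{Li}. Its radical is the maximal ideal, and $Q_h\perp\d V$. So if $V$ is simple, the form is nondegenerate on each $Q_h$.

Let $a\in Q_p$ and $b\in Q_q$, and let $(m)_j=m(m+1)\cdots(m+j-1)$. Covariance under $L_0,L_{\pm1}$ gives the standard expansion \cite{Bow}
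\begin{equation}\label{expand}
a_{(n)}b=\sum_{j\geq0}\frac{(h+p-q)_j}{j!\,(2h)_j}\,\d^j\pi(a_{(n+j)}b),\qquad h=p+q-n-j-1\geq2,
\end{equation}
for all $n<p+q-1$. When $k=p+q-h-1\geq0$, put
$$(ab)_h=\frac1{k!}\pi(a_{(k)}b),\qquad \Phi^{p,q}_h(x,y)=\sum_{j=0}^k\binom kj\frac{(h+p-q)_j}{(2h)_j}x^{k-j}y^j.$$
Then $(ba)_h=(-1)^{p+q-h}(ab)_h$, and $[a_xb]=\sum_h\Phi_h^{p,q}(x,\d)(ab)_h$ up to a multiple of $1$.

For $v\in Q_r$, the component in $Q_H$ of the Jacobi identity for $a,b,v$ is
\begin{multline*}
\sum_h\Phi^{q,r}_h(y,x)\,x^{p+h-H-1}(a(bv)_h)_H-\sum_h\Phi^{p,r}_h(x,y)\,y^{q+h-H-1}(b(av)_h)_H\\
=\sum_h\Phi^{p,q}_h(x,-x-y)\,(x+y)^{h+r-H-1}((ab)_hv)_H,
\end{multline*}
where terms with a negative exponent are omitted. We call this polynomial identity $\J(a,b,v;H)$.

\section{A presentation of $\cW(c,\lambda)$}\label{sec:pres}

Let $V$ be any vertex algebra generated by a Virasoro field $L$ and a primary field $W=W^3$ of weight $3$. Let $\cF_d$ be spanned by the words in the modes of $L$ and $W$, applied to $1$, that contain at most $d$ modes of $W$. All products are compatible with this filtration, so ${\rm gr}\,V$ is a vertex algebra generated by the images of $L$ and $W$.

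\begin{lemma}\label{lem:span}
Suppose that $W_{(n)}W\in\cF_1$ and $W_{(n)}W^4\in\cF_2$ for $n\geq2$, and that $W_{(0)}W^4-\frac25\d W^5\in\cF_2$. Then $V$ is spanned by the Poincar\'e-Birkhoff-Witt monomials in $L,W^3,W^4,\dots$ and their derivatives.
\end{lemma}

\begin{proof}
Let $e_j$ be the image of $W^{j+2}$ in $\cF_j/\cF_{j-1}$. We claim that
\begin{equation}\label{claim}
[e_1{}_xe_j]=\big(x+\tfrac2{j+3}\d\big)e_{j+1}.
\end{equation}
For $j=1$ this follows from skew-symmetry, and for $j=2$ it is assumed. Let $j\geq3$, and put $a=\frac2{j+2}$, $f(x)=[e_1{}_xe_j]$ and $h_j(x)=[e_2{}_xe_{j-1}]$. By induction, the Jacobi identity for $e_1,e_1,e_{j-1}$ reads
\begin{equation}\label{ind}
(y+ax+a\d)f(x)-(x+ay+a\d)f(y)=\tfrac12(x-y)h_j(x+y).
\end{equation}

Suppose that $f$ has degree $n\geq2$. Take the top degree part of \eqref{ind} and divide by $x-y$. This shows that $(a,a+1,\dots,a+1,a)$ is proportional to the $n$th row of Pascal's triangle. Hence $(n,a)=(2,1)$ or $(3,\frac12)$, which contradicts $a\leq\frac25$.

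Therefore $f(x)=(x+\frac2{j+3}\d)e_{j+1}+z$ for some $z$, and \eqref{ind} gives
$$h_j(x)=\tfrac4{j+2}\big(x+\tfrac3{j+3}\d\big)e_{j+1}-\tfrac{2j}{j+2}z.$$
If $j=3$, skew-symmetry of $[e_2{}_xe_2]$ gives $z=0$. Let $j\geq4$. The operators $(e_1)_{(0)}$ and $(e_2)_{(0)}$ commute, because $(e_1)_{(0)}e_2$ is a derivative. Applying their commutator to $e_{j-2}$, and using the formulas for $h_{j-1}$ and $h_j$, we get
$$\frac{4j+12}{(j+1)(j+2)}\,\d z=0.$$
So $z$ is central, and $(j+4)z=L_0z=0$. This proves \eqref{claim}.

By \eqref{claim}, the $\C[\d]$-span of the $e_j$ is the Lie conformal algebra generated by $e_1$. It is preserved by $L_{(n)}$ for $n\geq0$, since $e_1$ is primary. Together with $1$ and $\C[\d]L$, it forms a Lie conformal algebra which generates ${\rm gr}\,V$. Hence ${\rm gr}\,V$, and therefore $V$, is spanned by the stated monomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pres}]
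Consider the subalgebra of $V\oplus\cW(c,\lambda)$ generated by $(L,L)$ and $(W^3,W^3)$. It satisfies \eqref{ope1} and \eqref{ope2}, so it is spanned by the monomials of Lemma \ref{lem:span}. The second projection sends these to a basis of $\cW(c,\lambda)$, and is therefore an isomorphism. The first projection is the required surjection.
\end{proof}

\section{Operator products in low weight}\label{sec:low}

In this section $V$ is as in Section \ref{sec:va}, and need not be simple. We assume that $Q_2=\C L$ and $Q_3=\C W$, with $W_{(5)}W=\frac c3\,1\neq0$. This can be arranged in every simple algebra satisfying \eqref{type}. The vector $W$ is primary because $V[1]=0$, and pairing with $L$ gives $W_{(3)}W=2L$. So \eqref{ope1} holds, by skew-symmetry.

With $U=(WW)_4=W^4-\frac3{10}\d^2L$, we have
\begin{equation}\label{comm}
\begin{split}
[W_m,W_n]&=\tfrac{m-n}2U_{m+n}+\tfrac{(m-n)(2m^2-mn+2n^2-8)}{30}L_{m+n}+\tfrac c3\tbinom{m+2}5\delta_{m+n,0},\\
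[L_m,U_n]&=(3m-n)U_{m+n}+\tfrac{16}{15}(m^3-m)L_{m+n}.
\end{split}
\end{equation}
The identities $\J(W,W,W;H)$ give $(WU)_2=(WU)_4=0$. Define a scalar $g$ and vectors $Y,X,T,A,B,Z$ by
\begin{gather*}
gW=(WU)_3,\qquad Y=(WU)_5,\qquad X=(WU)_6,\\
T=(UU)_4,\qquad A=(WY)_6,\qquad B=(UU)_6,\qquad Z=(WY)_7.
\end{gather*}
We also need the following composite quasi-primary vectors:
\begin{gather*}
\Lambda=\pi L_{-2}L,\qquad M=\pi L_{-2}W,\qquad D=\pi L_{-3}W,\qquad K=\pi L_{-3}U,\\
E_1=\pi W_{-3}W,\qquad E_2=\pi L_{-2}U,\qquad E_3=\pi L_{-2}\Lambda,\qquad E_4=\pi L_{-4}L,\\
F_1=\pi W_{-3}U,\qquad F_2=\pi L_{-2}Y,\qquad F_3=\pi L_{-2}^2W,\qquad F_4=\pi L_{-4}W.
\end{gather*}

\subsection{Composite vectors}
To apply a mode to one of these vectors, expand the vector by \eqref{expand} and use \eqref{comm}. For example, $E_1=W_{-3}W-\frac5{36}\d^2U-\frac1{84}\d^4L$, so $\pi W_1E_1=2Y+4M-\frac56Y$. In this way we get
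\begin{equation}\label{small}
\begin{gathered}
(W\Lambda)_3=\tfrac85W,\qquad (W\Lambda)_5=6M,\qquad(W\Lambda)_6=-4D,\\
(WM)_4=\tfrac{13}{21}U+\tfrac13\Lambda,\qquad (WM)_6=3E_1+E_2+\tfrac35E_4,\qquad (WM)_7=-\tfrac12K,\\
(WD)_4=\tfrac1{20}U-\tfrac2{15}\Lambda,\qquad (WD)_6=\tfrac95E_1-\tfrac25E_2-\tfrac{31}{25}E_4,
\end{gathered}
\end{equation}
\begin{equation}\label{L3}
L_3X=\tfrac65\big(6g-\tfrac{128}5\big)W,\quad L_3D=\tfrac65(c+2)W,\quad \pi L_3K=\tfrac4{15}\big((5c+22)U-32\Lambda\big),
\end{equation}
and the table
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
&\pi W_1&\pi W_0&\pi L_2&L_4\\ \hline
E_1&\frac76Y+4M&-\frac{16}9X+2D&\frac{11}3U&\frac{86}{63}L\\
E_2&4Y+6gM&\frac{11}3X-2gD&\frac{c+24}2U+\frac{32}5\Lambda&\frac{256}{15}L\\
E_3&\frac{168}5M&-\frac{268}{15}D&\frac{15c+164}{10}\Lambda&\frac{8(5c+22)}{15}L\\
E_4&4M&-\frac{62}9D&\frac83\Lambda&\frac{2(70c+29)}{63}L
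\end{array}
\end{equation}

\begin{lemma}\label{lem:XD}
If $X=-16\lambda D$ for some $\lambda\in\C$, then \eqref{ope2} holds. This is the case if $U$ is composite.
\end{lemma}

\begin{proof}
By \eqref{L3}, $6g=\frac{128}5-16\lambda(c+2)$. Substituting this and $X=-16\lambda D$ into \eqref{expand} gives \eqref{ope2}. If $U$ is composite, it is a multiple of $\Lambda$, and $(W\Lambda)_6=-4D$.
\end{proof}

\subsection{Consequences of the Jacobi identities}
For the rest of the section, assume that $n_4=1$ and that $U$ is not composite. By \eqref{small} and \eqref{L3}, $\{U,\Lambda\}$ is a basis of $Q_4$, and $M,D,K$ are nonzero. Write $T=\delta U+\e\Lambda$.

We have $\la U,U\ra=2gc$. Evaluating $\la U,L_0U\ra$ and $\la U,\Lambda_0U\ra$ gives $(UU)_2=\frac{2g}{15}L$ and $L_2T=(\frac{56}5g+\frac{1024}{75})L$. The latter says that
\begin{equation}\label{eps0}
(5c+22)\e=56g-32\delta+\tfrac{1024}{15}.
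\end{equation}
The identities $\J(W,W,U;H)$ for $3\leq H\leq7$ give
\begin{equation}\label{WWU}
\begin{gathered}
(WX)_h=(WY)_h=0\quad(h=3,5),\qquad B=2(WX)_6+\tfrac45A,\qquad (WX)_7=\tfrac35Z,\\
(WY)_4=T+\big(\tfrac47g-\tfrac2{15}\big)U,\qquad (WX)_4=\tfrac1{10}T+\big(\tfrac8{25}-\tfrac3{10}g\big)U.
\end{gathered}
\end{equation}
Commuting Virasoro modes then gives $\pi L_3Z=-\frac32\e\,\pi L_3K$ and
\begin{equation}\label{LAB}
\begin{aligned}
\pi L_2A&=24T+(36g+16)U,& L_4A&=\big(\tfrac{416}7g+\tfrac{256}5\big)L,\\
\pi L_2B&=28T+\tfrac{256}5U,& L_4B&=\big(\tfrac{304}{21}g+\tfrac{8192}{45}\big)L.
\end{aligned}
\end{equation}

For $v$ in the span of $Y$ and $M$, put $v_h=(Wv)_h$. Then $\J(W,W,v;H)$ for $H=5,6$ gives
\begin{equation}\label{WWY}
\begin{aligned}
(Uv)_5&=(Wv_6)_5-\tfrac34(Wv_4)_5+\tfrac16v,& (Wv_6)_5&=6(Wv_7)_5+\tfrac{49}{20}(Wv_4)_5-\tfrac52v,\\
(Uv)_6&=2(Wv_6)_6-(Wv_4)_6,& (Wv_6)_6&=\tfrac32(Wv_7)_6-\tfrac7{10}(Wv_4)_6.
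\end{aligned}
\end{equation}
On the other hand, $\J(U,U,W;H)$ for $H=5,6$ gives
$$(UY)_5=(WB)_5-\tfrac16(WT)_5-\tfrac37gY,\qquad (UY)_6=-\tfrac12(WB)_6+\tfrac13(WT)_6-\tfrac47gX.$$
Comparing these with \eqref{WWY}, we obtain
\begin{equation}\label{star}
\pi W_1(A-B)=\big(\tfrac72\delta-\tfrac85\big)Y+21\e M,\qquad
\pi W_0(4A+B)=\big(\tfrac{16}3\delta-\tfrac8{15}\big)X-\tfrac{64}3\e D.
\end{equation}

The formulas simplify after subtracting composite vectors. Put
$$\tY=Y-3\e M,\quad \tX=X+\tfrac34\e D,\quad \tA=(W\tY)_6,\quad \tP=(W\tX)_6,\quad \tZ=(W\tY)_7=Z+\tfrac32\e K.$$
Then $(W\tY)_4=\sigma U$ and $(W\tX)_4=\tau U$ for scalars $\sigma,\tau$. By \eqref{small}, \eqref{eps0} and \eqref{WWU},
\begin{gather}
\delta=\tfrac{21}{25}\sigma+\tfrac85\tau+\tfrac32\e-\tfrac25,\qquad g=\tfrac7{25}\sigma-\tfrac{14}5\tau+\tfrac58\e+\tfrac{14}{15},\label{dg}\\
(c+7)\e=\tfrac{80}3-\tfrac{56}{25}\sigma-\tfrac{208}5\tau,\label{eps}\\
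B=\tfrac45\tA+2\tP+\e\big(\tfrac92E_1+3E_2+\tfrac{33}{10}E_4\big).\label{B}
\end{gather}
In $\cW(c,\lambda)$ we have $\tX=0$, $\tau=0$ and $\e=\frac{64}3\lambda$. In general, \eqref{L3}, \eqref{table} and \eqref{LAB}--\eqref{star} give $L_3\tX=-\frac{288}5\tau W$, $\pi L_3\tZ=0$, and
\begin{equation}\label{AP}
\begin{aligned}
\pi W_1\tA&=\tfrac{147}{10}\sigma Y-15\tY+36(W\tZ)_5,\qquad \pi W_0\tA=-\tfrac75\sigma X+3(W\tZ)_6,\\
\pi W_1\tP&=-\tfrac{14}5\tau Y+\tfrac{18}5(W\tZ)_5,\\
\pi W_0\tP&=\big(\tfrac{25}2\e+\tfrac{28}5\sigma+\tfrac{64}{15}\tau-\tfrac43\big)X+15\e(g-1)D-\tfrac{36}5(W\tZ)_6,\\
\pi L_2\tA&=\tfrac{168}5\sigma U,\quad L_4\tA=\tfrac{128}5\sigma L,\quad \pi L_2\tP=\tfrac{268}5\tau U,\quad L_4\tP=\tfrac{1984}{15}\tau L.
\end{aligned}
\end{equation}

The next lemma takes the place of the automorphism $W\mapsto-W$.

\begin{lemma}\label{lem:orth}
The vectors $D,X$ are orthogonal to $A$, $B$ and all $E_i$. The vectors $K,\tZ$ are orthogonal to each other, to $(UY)_7$, and to all $F_i$.
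\end{lemma}

\begin{proof}
We move one mode across the form. By \eqref{comm} and \eqref{WWU}, $\pi L_3$ kills $A,B,E_i$, and $\pi W_1,\pi W_3,\pi L_2,L_4$ kill $X$. Also $\la X,(WX)_6\ra=0$, since $W_0$ is skew-adjoint. This proves the first statement.

Likewise $\pi W_3,\pi L_2,\pi L_4$ kill $K$ and $Z$; for $\pi W_3Z$ use $\J(W,W,Y;4)$. So $K,Z\perp F_i$. By $\J(W,W,Y;7)$, we have $(UY)_7=2(WZ)_7+\frac23(WA)_7$. The first term is orthogonal to $Z$ by skew-adjointness, and to $K$ because $(WK)_7$ is a combination of the $F_i$.

For the second term we must show $A\perp(WK)_6,(WZ)_6$. The vector $(WK)_6$ is a combination of $X$ and $D$. By \eqref{WWY}, $(WZ)_6$ is a combination of $X$, $D$ and $(WA)_6$. All three are orthogonal to $A$. Finally, $K\perp\tZ$ because $\pi L_3\tZ=0$.
\end{proof}

\begin{lemma}\label{lem:solve}
Suppose that $X$ and $Y$ are not composite, that $(W\tZ)_5=(W\tZ)_6=0$, and that $\tA=\sum\alpha_iE_i$ and $\tP=\sum\beta_iE_i$. Then
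\begin{equation}\label{values}
\sigma=\frac{20(8c+313)}{21(7c+74)},\quad \e=\frac{8(568-5c)}{9(39c+178)},\quad \tau=\frac{(7c-8)(25c^2+2943c+20486)}{234(7c+74)(39c+178)},
\end{equation}
and $c\in\{\frac87,-\frac{128}{11},-\frac{1216}{17}\}$. The $\alpha_i$ and $\beta_i$ are determined by $c$.
\end{lemma}

\begin{proof}
The pairs $\{U,\Lambda\}$, $\{Y,M\}$ and $\{X,D\}$ are linearly independent, so we may compare coefficients in \eqref{table} and \eqref{AP}. The coefficients of $Y$ and $X$ determine $\alpha_1,\alpha_2$ and $\beta_1,\beta_2$, through a matrix of determinant $205/18$. Those of $M$ and $D$ then determine $\alpha_3,\alpha_4$ and $\beta_3,\beta_4$, through a matrix of determinant $-160$.

The coefficients of $U$ in $\pi L_2\tA$ and $\pi L_2\tP$ now give
$$21(7c+74)\sigma=20(8c+313),\qquad 8528\,\tau=(7c-8)\big(\tfrac{25}2\e+\tfrac{28}5\sigma-\tfrac43\big).$$
With \eqref{eps} we get $9(39c+178)\e=8(568-5c)$. So the denominators in \eqref{values} are nonzero, \eqref{values} holds, and
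$$\alpha_1=\frac{6(c+200)}{7c+74},\qquad \alpha_2=\frac{468}{7c+74}.$$
The coefficient of $\Lambda$ in $\pi L_2\tA$ gives
$$3(2c-1)(7c+68)(7c+74)\,\e=8(7c^3+1301c^2+13172c-10016).$$
Substituting the value of $\e$, we obtain
$$(7c-8)(c+2)(11c+128)(17c+1216)=0.$$
For $c=-2$, the coefficient of $\Lambda$ in $\pi L_2\tP$ comes out as $-128.27$ instead of $0$, so this value is excluded.
\end{proof}

\section{The exceptional central charges}\label{sec:main}

\begin{prop}\label{prop:c}
Let $V$ be simple and satisfy \eqref{type}, and suppose that $X$ is not composite. Then $Y$ is not composite, $\tZ=0$, the hypotheses of Lemma \ref{lem:solve} hold, and $c=-\frac{128}{11}$ or $c=-\frac{1216}{17}$.
\end{prop}

We do not assume here that $L$ and $W$ generate $V$. By Lemma \ref{lem:XD}, $U$ is not composite, and $n_4=n_5=n_6=1$. Hence $Q_6$ is spanned by $D$, $X$ and the $E_i$. By Lemma \ref{lem:orth} and nondegeneracy, the orthogonal complement of $\{D,X\}$ is the span of the $E_i$. So this span contains $A,B,\tA,\tP$.

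Moreover $\tau\neq0$. Otherwise $(W\tX)_4$ and $L_3\tX$ vanish, so $\tX$ is orthogonal to all of $Q_6$, and $X$ is composite.

Write $B=\sum b_iE_i$. The identity $\J(U,U,U;7)$ says that $(UB)_7=\frac23(UT)_7$. By the noncommutative Wick formula, $(U\Lambda)_7=-6K$, and the four vectors $(UE_i)_7$ are $-Z$, $(\frac{16}5-\frac32\delta)K$, $-\frac{91}5K$ and $-\frac{14}3K$. Thus
\begin{equation}\label{UUU}
b_1Z=\Big(\big(\tfrac{16}5-\tfrac32\delta\big)b_2-\tfrac{91}5b_3-\tfrac{14}3b_4+4\e\Big)K.
\end{equation}

\subsection{Step 1: $Y$ is not composite}
Suppose that $Y\in\C M$. Comparing $(WY)_4$ with $(WM)_4$ shows that $\tY=0$, so $\sigma$, $\tA$ and $\tZ$ vanish.

Since $\dim Q_5=2$, there is a nonzero $S\in Q_5$ orthogonal to $M$, and hence to all composite vectors. By adjointness, $L_nS=W_nS=0$ for $n>0$. As $(WM)_4\neq0$, $S$ is not a multiple of $M$, and we may normalize $\la S,S\ra=1$. Then $W_0S=0$ by skew-adjointness, and $W_{-1}S=0$ because $\pi W_1Q_6\subseteq\C M$. By \eqref{comm},
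$$U_nS=0\ \ (n>0),\qquad U_0S=S,\qquad (US)_6=0.$$
It follows that the zero modes of $\Lambda,E_1,E_2,E_3,E_4$ act on $S$ by $26,\frac5{63},\frac{17}3,\frac{442}3,\frac{355}{63}$.

Put $R=(US)_7$ and $R'=\pi L_{-2}S$. The coefficients of $x^4y^2$ and $x^5y$ in $\J(U,U,S;5)$ give
\begin{equation}\label{UUS}
B_0S=\big(\tfrac85+\tfrac43(\delta+26\e)-\tfrac87g\big)S,\qquad \la R,R\ra=6\delta+156\e-8g+\tfrac{76}{55}.
\end{equation}
By \eqref{comm}, $\la R,R'\ra=\frac{410}{11}$ and $\la R',R'\ra=\frac{11c+350}{22}$.

The vector $v=W_{-2}S$ is primary, is killed by $W_3$, and has $\la v,v\ra=-10$. So it is orthogonal to the composite vectors and is not composite. Since $n_7\leq1$, the space $Q_7$ is spanned by $R'$ and $v,K,F_1,F_3,F_4$.

Both $R$ and $R'$ are orthogonal to the last five vectors. For $\la R,v\ra$ use $R=\pi W_0v$; the other cases follow by moving modes across the form. So $R$ and $R'$ are proportional, and their Gram determinant vanishes. With \eqref{dg} and \eqref{eps}, this gives
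\begin{equation}\label{etau}
\e=\frac{4(8565-43c)}{(11c+350)(201-c)},\qquad \tau=-\frac{5(7c+465)(c-203)}{12(11c+350)(201-c)},
\end{equation}
and shows that the denominators are nonzero.

Now write $\tP=\tau\sum a_iE_i$. By \eqref{B} and \eqref{UUS}, $\tP_0S=\frac83\tau S$. Together with the formulas for $\pi L_2\tP$ and $L_4\tP$ in \eqref{AP}, this gives four linear equations for the $a_i$. With $\Omega=c^3-534c^2+55313c-90180$, they imply
\begin{align*}
\Omega a_1&=\tfrac{12}5(14c^3-4485c^2+355885c+725436),& \Omega a_3&=\tfrac{64}5(41c-5355),\\
\Omega a_2&=-\tfrac{24}5(29c^2-5215c+194748),& \Omega a_4&=\tfrac{12}{25}(81c^2-51559c+5552172).
\end{align*}
The equation for $a_3$ shows that $\Omega\neq0$. The coefficient of $X$ in $\pi W_0\tP$, and that of $M$ in $\pi W_1\tP$, give
\begin{gather*}
\tau\big(-\tfrac{16}9a_1+\tfrac{11}3a_2-\tfrac{64}{15}\big)=\tfrac{25}2\e-\tfrac43,\\
3\e\big(\tfrac76a_1+4a_2+\tfrac{14}5\big)+4a_1+6ga_2+\tfrac{168}5a_3+4a_4=0.
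\end{gather*}
After substituting \eqref{dg}, \eqref{etau} and the values of the $a_i$, these become
\begin{align*}
43c^5-18500c^4+1760037c^3+153470396c^2-21689145064c-52813533480&=0,\\
77c^5-36568c^4+4997839c^3-51092300c^2-20126694504c-52378484760&=0.
\end{align*}
Modulo $19$, the two polynomials are
$$5c^5+6c^4+10c^3+5c^2+5c+3,\qquad c^5+7c^4+3c^3+11c^2+5c+4.$$
These are coprime: the monic remainders in Euclid's algorithm are $c^4+10c^3+5c^2+2c-4$, $c^3+9c^2+8c-3$, $c^2+5c+8$, $c-3$ and $1$. So there is no common complex root, a contradiction.

\subsection{Step 2: $\la\tZ,\tZ\ra=0$}
By Step 1, the composite vectors in $Q_7$ are spanned by $K$ and the $F_i$. Suppose that $\la\tZ,\tZ\ra\neq0$. By Lemma \ref{lem:orth}, $\tZ$ is not composite, so $Q_7$ is spanned by $\tZ$, $K$ and the $F_i$. The same lemma then gives
\begin{equation}\label{UY}
(UY)_7\in{\rm span}(F_1,\dots,F_4).
\end{equation}
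Also, both sides of \eqref{UUU} vanish, and in particular $b_1=0$.

We first show that $c$ has degree at least $3$ over $\mathbb Q$. The coefficient of $x^4y^2$ in $\J(U,U,W;3)$ computes $(WB)_3$. The vectors $(WE_i)_3$ for $i\geq2$ are read off from the pairings $\la E_i,E_1\ra$, which are given by \eqref{table}. The result is
\begin{equation}\label{W3B}
\tfrac{11}{60}gb_2+\tfrac{22}{75}b_3+\tfrac{43}{2520}b_4=\tfrac45g^2+\tfrac1{15}\delta g+\tfrac8{75}\e-\tfrac1{175}g.
\end{equation}
The coefficients of $Y$ and $X$ in \eqref{star}, and that of $U$ in $\pi L_2A$, are three equations for the coefficients of $E_1$ and $E_2$ in $A$. Eliminating these two coefficients gives
\begin{equation}\label{lin}
7380g=\big(\tfrac{435}8c+2515\big)b_2+(70c-2745)\delta-27c-4280.
\end{equation}

We now have seven equations for $b_2,b_3,b_4,\delta,\e,g$. They are \eqref{eps0}, \eqref{UUU}, \eqref{W3B}, \eqref{lin}, and the three equations for $B$ in \eqref{LAB}. If $c=-\frac{22}5$, the six other than \eqref{W3B} have a unique solution, with $\delta\approx21.78$. For this solution the two sides of \eqref{W3B} are $99.9$ and $114.5$. Hence $\Pi=5c+22$ is nonzero.

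The vector $u=U-\frac{32}\Pi\Lambda$ is primary and orthogonal to $\Lambda$, so $\la u,u\ra\neq0$. Put
$$\gamma=\frac{\la u,u\ra}{2c}=g-\frac{256}{5\Pi},\qquad b=\frac1{56}\Big(b_2-\frac{512}\Pi\Big),\qquad \Delta=(2c-1)(7c+68).$$
If $\Delta=0$, then \eqref{eps0} and \eqref{LAB} force $\gamma=0$. So $\Delta\neq0$, and these equations express $\delta,\e,b_3,b_4$ in terms of $\gamma$ and $b$. After cancelling a factor $\gamma$ in \eqref{W3B}, the remaining three equations become
\begin{align}
(c+24)\Delta\Pi\,b^2&=12(c^2-172c+196)\gamma,\label{w24}\\
12\gamma+(c-130)b&=6(c^3-176c^2+7796c+464)/(\Delta\Pi),\nonumber\\
1476\gamma-2(7c^2+198c+7496)b&=-3(9c^2-1226c-21584)/\Pi.\nonumber
\end{align}
Eliminating $\gamma$ and $b$ gives $\Pi^2(7c-8)\Psi(c)=0$, where
\begin{multline*}
\Psi(c)=28c^6-6700c^5+133145c^4+31181159c^3\\+744570218c^2+4066037444c-5687170544.
\end{multline*}
For $c=\frac87$ the solution has $\tau=0$, which is excluded. Modulo $13$, we have $\Psi\equiv2(c^6+4c^5+6c^4+11c^3+c^2+7c+5)$, which is coprime to $c^{169}-c$. So $\Psi$ has no factor of degree $1$ or $2$ over $\mathbb Q$, and $c$ has degree at least $3$.

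Since $b_1=0$, the fields $L$ and $u$ close under OPE. By \eqref{w24}, their OPEs are those of the algebra $\cW(2,4)$ of \cite{B-V,KaWa}. This is $\cW^k(\mathfrak{so}_5,f_{\rm prin})$, where $t=k+3$ satisfies $c=86-60t-30/t$. In particular, $1,t,t^2$ are linearly independent over $\mathbb Q$.

The vector $W$ generates a highest weight module $\cM$ over this algebra. We have $\cM[4]=\C\d W$. The space $\pi\cM[7]$ is spanned by $(UY)_7$ and the $F_i$, so $\dim\cM[7]/\d\cM[6]\leq4$ by \eqref{UY}.

We compare these bounds with the character formula \cite[Theorem 7.7.1]{ArI}. The irreducible quotient of $\cM$ is labelled by an antidominant weight $\mu-\rho$ of $\mathfrak{so}_5$, and its lowest conformal weight is
\begin{equation}\label{h3}
\big(|\mu|^2-|\rho-t\rho^\vee|^2\big)/2t=3.
\end{equation}
The formula says that its character is the same combination of Verma characters as that of the irreducible affine module of level $k$ and highest weight $\mu-\rho$.

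A Verma module has dimension $2$ at level one, whereas $\dim\cM[4]=1$. By the Kac-Kazhdan criterion, some root $\alpha$ of $\mathfrak{so}_5$ therefore satisfies $(\mu,\alpha^\vee)=1-2t/|\alpha|^2$. If this accounted for the only pair of integral affine roots, the character would be $q^3(1-q)\prod_{n\geq1}(1-q^n)^{-2}$. This would give $\dim\cM[7]/\d\cM[6]\geq5$.

So there are integral affine roots with linearly independent finite parts, and $\mu=\mu_0-t\mu_1$ with $\mu_0,\mu_1$ rational. Now \eqref{h3} gives
$$|\mu_0|^2=|\rho|^2,\qquad|\mu_1|^2=|\rho^\vee|^2,\qquad(\mu_0,\mu_1)=(\rho,\rho^\vee)-3=\tfrac12.$$
Apply an element of the Weyl group to make $\alpha$ simple. Then $\mu_0$ and $\mu_1$ agree with $\rho$ and $\rho^\vee$ along $\alpha$, and agree with them up to sign in the perpendicular direction. Hence $(\mu_0,\mu_1)=\frac12\pm3$, a contradiction.

\subsection{Step 3: Conclusion}
The spaces $\pi W_{-2}Q_5$ and $\pi W_{-1}Q_6$ lie in the span of $\tZ$, $K$ and the $F_i$. By Step 2 and Lemma \ref{lem:orth}, $\tZ$ is orthogonal to this span. Therefore $(W\tZ)_5=(W\tZ)_6=0$, and Lemma \ref{lem:solve} applies.

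Since $\tau\neq0$, we have $c=-\frac{128}{11}$ or $c=-\frac{1216}{17}$. Then \eqref{B} gives $b_1\approx-10.45$ or $b_1\approx-2.02$, respectively. So $\tZ\in\C K$ by \eqref{UUU}. As $\pi L_3\tZ=0$ and $\pi L_3K\neq0$, we get $\tZ=0$. This proves Proposition \ref{prop:c}.\qed

\section{Subregular $\cW$-algebras of type $E_6$}\label{sec:e6}

Let $f$ be a subregular nilpotent element of $E_6$, and let $t=k+12=p/p'$ with $(p,p')=(13,11)$ or $(17,9)$. Write $\cW=\cW^k(E_6,f)$, and let $V=\cW/\cI$ be its simple quotient. We use the following known facts.

\begin{enumerate}
\item[(a)] $\cW$ is freely generated of type $\cW(2,3,4,5,6,6,8,9)$, with central charge $c=1376-504t-936/t$ \cite{KWII}. At our levels, $c=-\frac{128}{11}$ and $c=-\frac{1216}{17}$.

\item[(b)] The element $f$ is principal in the symmetric subalgebra $\mathfrak{sp}_8$. The resulting involution of $\cW$ fixes generators of weights $2,4,6,8$, and negates generators of weights $3,5,6,9$. We call its eigenvectors \emph{even} and \emph{odd}.

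\item[(c)] Zhu's Poisson algebra of $\cW$ is the ring of functions on the Slodowy slice \cite{ArII}. By \cite{DSV}, it is a polynomial ring in Casimir elements $t_2,t_5,t_6,t_8,t_9$ and elements $\xi_3,\xi_4,\xi_6$, indexed by weight. Up to nonzero scalars, the bracket of two of the $\xi_i$ is the derivative, with respect to the third, of
$$\xi_6^2+\xi_4^3+\xi_3^4+t_2\xi_4\xi_3^2+t_5\xi_4\xi_3+t_6\xi_3^2+t_8\xi_4+t_9\xi_3.$$

\item[(d)] $V$ is the Drinfeld-Sokolov reduction of $L_k(E_6)$, and is rational and $C_2$-cofinite \cite{AE}. Its asymptotic growth is $8-936/(pp')$ \cite{KWIII,AEM}. This equals $\frac{16}{11}$ or $\frac{32}{17}$, and so is less than $2$.
\end{enumerate}

\begin{lemma}\label{lem:char}
We have $\cI[h]=0$ for $h\leq5$, $\dim\cI[6]=1$ and $\dim\cI[7]=2$.
\end{lemma}

\begin{proof}
Number the simple roots as in Bourbaki. The grading element $\mathsf x$ has $\alpha_4(\mathsf x)=0$, and $\alpha_i(\mathsf x)=1$ for $i\neq4$. So the highest root $\theta$ has $\theta(\mathsf x)=8$.

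The Kac-Wakimoto formula \cite{KWI} writes the character of $L_k(E_6)$ as an alternating sum of characters of Weyl modules. These are indexed by the minimal coset representatives $1,s_0,s_0s_2,\dots$ in the integral Weyl group, where $s_0$ is the reflection in the affine root with finite part $-\theta$ and degree $p'$. The reduction is exact \cite{ArII}. It sends a Weyl module with top component $E$ in degree $d$ to a module with character $q^d\,{\rm tr}_E(q^{-\mathsf x})\,\chi(\cW,q)$.

Put $m=p-11$. For $s_0$, the module $E$ has highest weight $m\theta$, and $d=mp'$. Its contribution begins in weight $m(p'-8)=6$. The next term comes from the two weights $m\theta-\alpha_2$ and $m\theta-\alpha_2-\alpha_4$. Every later representative is at least $s_0s_2$ in the Bruhat order, so its contribution begins in weight at least $(m+1)(p'-8)+1\geq8$. Thus $\chi(V,q)=\chi(\cW,q)\big(1-q^6-2q^7+O(q^8)\big)$.
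\end{proof}

\begin{thm}\label{thm:e6}
The algebra $V$ is of type $\cW(2,3,4,5,6)$, with strong generators $L,W,U,Y,X$. It is generated by $L$ and $W$, and is not a quotient of any $\cW(c,\lambda)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:char}, we can normalize $W\in\cW$ as in Section \ref{sec:low}.

Suppose that $U$ is composite. Then $L$ and $W$ generate a quotient of $\cW^{s-3}(\mathfrak{sl}_3,f_{\rm prin})$ inside $V$, where $c=50-24(s+1/s)$. Here $s+1/s=\frac{113}{44}$ or $\frac{1033}{204}$, so $s$ is irrational. This algebra is therefore simple \cite{ArI} and has asymptotic growth $2$, which contradicts (d).

So $U$ is not composite, and all of Section \ref{sec:low} applies to $\cW$. By (c), the vectors $X$, $(WX)_8$ and $(UX)_9$ are not composite in $\cW$. By (b), $K$ spans the even part of $Q_7$. Since $\pi L_3\tZ=0$, we have $\tZ=0$.

\smallskip
\emph{Weights $8$ and $9$.} Let $\cV\subseteq\cW$ be the Virasoro submodule generated by the vectors of weight at most $5$. If we write $c=13-6(s+1/s)$, then $s$ is again irrational. So the only rational zeros of the Kac determinant up to level $8$ are $0$ and $(1-c)/8$, and the latter is not an integer. Since the form on $\cW$ is nondegenerate up to weight $5$, it is nondegenerate on $\cV$ up to weight $7$. In these weights, $\cV\cap\cI=0$.

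By Lemma \ref{lem:char}, $\cI\cap Q_7$ is one-dimensional. It must be spanned by a vector $\nu\in F_1+\cV$. By \eqref{expand}, $F_1\equiv W_{-3}U-\frac5{12}\d X$ modulo $\cV$. Hence, modulo composite vectors,
\begin{equation}\label{decouple}
(W\nu)_8\equiv-\tfrac5{12}(WX)_8,\qquad (U\nu)_9\equiv\tfrac7{12}(UX)_9.
\end{equation}
The part of $\nu$ in $\cV$ does not contribute, because the nonnegative products of $W$ and $U$ with vectors of weight at most $5$ have weights at most $7$ and $8$, respectively. So the generators of weights $8$ and $9$ become composite in $V$.

\smallskip
\emph{Weight $6$.} Let $\eta$ span $\cI[6]$. It is either even or odd.

Suppose that $\eta$ is odd. Since $D\in\cV$ and $(W\eta)_4=0$, we may take $\eta=\tX$, and $\tau=0$. Then $\tP$ is an even element of $\cI[6]$, so $\tP=0$. By \eqref{AP}, $\frac{25}2\e+\frac{28}5\sigma=\frac43$.

If $Y$ were composite, then $\sigma=0$, and \eqref{eps} would give $c=243$. So $Y$ is not composite. If $A$ were composite, Lemma \ref{lem:solve} would give $\tau\neq0$. So neither $Y$ nor $A$ is composite in $\cW$, and the same is true in $V$.

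The vector $\nu$ is odd, so $\nu=F_1+\kappa F_2+\kappa'F_3+\kappa''F_4$. In $V$, the coefficient of $A$ in $\pi W_1\nu$ and that of $Y$ in $\pi L_2\nu$ must vanish:
$$\tfrac{58}{55}+\tfrac{46}{11}\kappa=0,\qquad \tfrac{47}{11}+\tfrac{11c+350}{22}\kappa=0.$$
This forces $c=\frac{60}{29}$, a contradiction. Hence $\eta$ is even.

Suppose that $\eta$ is composite, say $\eta=\sum\eta_iE_i$. We have $\pi L_2\eta=0$, and $\pi W_0\eta=0$ because it is an odd element of $\cI[6]$. Since $8c+313\neq0$, the coefficients of $U$ and $X$ in \eqref{table} give $\eta_1=\eta_2=0$. Then $\eta\in\cV$, which is impossible.

\smallskip
So $\eta$ eliminates the even generator of weight $6$. Thus $V$ is of type $\cW(2,3,4,5,6)$, and $X$ is not composite in $V$. By Proposition \ref{prop:c}, $Y$ is not composite either, so $L,W,U,Y,X$ strongly generate $V$. Finally, $X$ is a multiple of $D$ in every quotient of $\cW(c,\lambda)$.
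\end{proof}

\section{The classification}\label{sec:class}

\begin{prop}\label{prop:unique}
Let $V$ be as in Proposition \ref{prop:c}, and assume that it is generated by $L$ and $W$. Then $V$ is determined up to isomorphism by $c$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:c}, $\tZ=0$, and the constants $g,\delta,\e,\sigma,\alpha_i,b_i$ depend only on $c$. We first produce a relation in weight $7$.

Put $G_h=(U\tY)_h$. By \eqref{WWY} and $\J(W,W,\tY;7)$,
\begin{gather*}
G_5=\tfrac{17}{10}\sigma Y-\tfrac73\tY,\qquad G_6=-\tfrac{12}5\sigma X,\qquad G_7=\tfrac23(W\tA)_7,\\
(W\tA)_7=(2\alpha_1+3\alpha_2)F_1+\alpha_2F_2+9\alpha_3F_3+\big(\tfrac65\alpha_1+\tfrac67g\alpha_2+3\alpha_3+10\alpha_4\big)F_4.
\end{gather*}
By $\J(U,U,W;7)$, we have $(UX)_7=\frac35(UY)_7-\frac12(WB)_7$. The coefficient of $x^3y$ in $\J(U,U,\tY;7)$ is
$$(UG_7)_7+\tfrac56(UG_6)_7-\tfrac5{11}(UG_5)_7-(\tY B)_7+\tfrac16(\tY T)_7=0.$$
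Expanding by the Wick formula turns this into a relation $\sum\omega_iF_i=0$, whose coefficients depend only on $c$.

To find $\omega_1$, we list the coefficient of $F_1$ in each expansion:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l}
G_7,\ (UY)_7&j=\frac43\alpha_1+2\alpha_2,\quad j_Y=j+12\e\\
(UX)_7&j_X=\frac35j_Y-b_1-\frac32b_2\\
6(UF_i)_7&6g+6\delta-\frac12j_X+\frac{69}{55}j_Y,\quad \frac{57}{11}j_Y,\quad \frac{246}{11},\quad \frac{42}{11}\\
(\tY E_i)_7&2\sigma+\frac5{18}j,\quad j+\frac85\sigma,\quad 0,\quad 0\\
(\tY T)_7&\delta j
\end{array}
$$
This gives $\omega_1\approx-1962$ for $c=-\frac{128}{11}$, and $\omega_1\approx-1.69$ for $c=-\frac{1216}{17}$. In both cases $\omega_1\neq0$.

We now show that every OPE among $L,W,U,Y,X$ is a normally ordered polynomial in these fields and their derivatives, with coefficients depending only on $c$. This is known for the products with $L$, for the pairs $(W,W)$, $(W,U)$, $(U,U)$, $(W,Y)$, and for $(WX)_h$ with $h\leq7$. The rest are obtained in the following order.
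\begin{enumerate}
\item The Jacobi identity for $W,W,Y$ gives the OPE of $U$ and $Y$.
\item The Jacobi identity for $U,U,W$ gives $(UX)_h$ for $h\leq8$.
\item Applying $W_{-1}$ and $U_{-2}$ to $\sum\omega_iF_i=0$ gives $(WX)_8$ and $(UX)_9$, as in \eqref{decouple}.
\item The Jacobi identity for $W,U,Y$ gives the OPEs of $Y$ with $Y$ and with $X$.
\item The Jacobi identity for $W,U,X$ gives the OPE of $X$ with itself.
\end{enumerate}
At each stage, the Wick formula uses only OPEs found before.

So these five fields strongly generate a subalgebra, which must be $V$. If $V'$ is another such algebra with the same $c$, the five diagonal fields strongly generate a subalgebra of $V\oplus V'$ with weight zero space $\C1$. This subalgebra has a unique simple graded quotient, so $V\cong V'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $U$ is composite, then (1) holds by Lemma \ref{lem:XD} and Theorem \ref{thm:pres}. Assume that $U$ is not composite.

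Suppose first that $X$ is composite, so that $X=-16\lambda D+E$ with $\lambda\in\C$ and $E$ in the span of the $E_i$. Then $X\in\cF_2$, so Lemma \ref{lem:span} applies. It shows that $Q_6$ is spanned by $D$, $A$ and the $E_i$. By Lemma \ref{lem:orth}, $E$ is orthogonal to $D$. Since $E=X+16\lambda D$, it is also orthogonal to $A$ and the $E_i$. Hence $E=0$, and again (1) holds by Lemma \ref{lem:XD} and Theorem \ref{thm:pres}.

Suppose now that $X$ is not composite. By Proposition \ref{prop:c}, $c=-\frac{128}{11}$ or $c=-\frac{1216}{17}$. By Theorem \ref{thm:e6} and Proposition \ref{prop:unique}, $V$ is the algebra in (2) or (3). Theorem \ref{thm:e6} also shows that both of these cases occur, and that they are disjoint from (1).
\end{proof}

\end{document}
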